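\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hMU}{\widehat{MU}}
\newcommand{\bO}{\bar\Omega}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}

\title{Submersive cycles and smooth extensions of Landweber exact theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bunke, Schick, Schr\"oder and Wiethaup that complex cobordism has a multiplicative smooth (differential) extension with push-forward maps, and that the same holds for every Landweber exact theory.

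Our cycles over $M$ are proper maps $W\to M\times\C^k$ which are submersions over $M$ and carry a connection on the stable normal bundle. Their characteristic forms are smooth, and all their pull-backs and products exist. The proof therefore needs neither currents nor homotopy coherent structures.
\end{abstract}

\maketitle

\section{Introduction}

A smooth extension of a cohomology theory combines cohomology classes with differential forms representing their real images. The first example is due to Cheeger and Simons \cite{CS}, and Hopkins and Singer \cite{HS} constructed such extensions for arbitrary theories. Products and push-forward maps require further work. Bunke, Schick, Schr\"oder and Wiethaup \cite{BSSW} obtained both for complex cobordism $MU$ and deduced them for all Landweber exact theories.

A cycle in \cite{BSSW} is a proper map $W\to M$ with a connection on its stable complex normal bundle. Its characteristic form is a current. In order to pull back or multiply classes, one has to move cycles into general position and to control the wave front sets of correcting currents by means of a pseudo-differential parametrix. The cycle models in \cite{HQ,YY} are also based on currents. There are homotopy theoretic alternatives as well. Upmeier \cite{U} constructs products and integration over $S^1$ in the Hopkins--Singer model of a rationally even theory by choosing compatible universal cochains. Bunke \cite{Bu} obtains products and Umkehr maps using sheaves of spectra and $\infty$-categories.

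In this paper we prove the same theorems from Quillen's description of $MU$ and the calculus of smooth forms. We replace a cycle by a family of cycles parametrized by $\C^k$, that is, by a proper map $W\to M\times\C^k$, and we require $W\to M$ to be a submersion. Averaging over the parameter with a fixed bump form turns the characteristic current into a smooth form. Pull-back, product and push-forward are then defined on all cycles and are compatible with these forms. Transversality has to be arranged only once, in Lemma \ref{thick}, by an explicit formula. Everything else is a short verification on generators.

The ingredients have precedents. Our cycles are a cobordism version of the generators of Joyce's M-cohomology \cite{J2}, which are submersions equipped with a map to a Euclidean space; see also his Kuranishi cobordism \cite{J1}. Derived manifolds serve a similar purpose in \cite{BK}. Averaging over a family of perturbations underlies de Rham's regularization \cite{dR} and the CF-perturbations of \cite{FOOO}. Haus and Quick \cite{HQ} avoid currents in their homotopical model by using Thom forms. Lemma \ref{thick} is the usual device of parametric transversality \cite[Ch.~2, \S3]{GP}. From \cite{BSSW} we take the axioms, the notion of a smooth orientation, the formulas for the correction forms and the tensor product argument of Subsection \ref{landsec}, but none of the results. Our contribution is the use of submersive cycles to remove the analysis from the construction.

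In Section \ref{sec2} we state the theorems for $MU$ and derive the Landweber exact case. In Section \ref{sec3} we introduce the cycles and show that their concordance classes form $MU$. In Section \ref{sec4} we construct the extension, its product and its push-forward.

\section{Smooth extensions and Landweber exact theories}\label{sec2}

\subsection{The results for complex cobordism}

\subsubsection{}
Manifolds are smooth and second countable. They may be non-compact and may have boundary. A submersion is a map which is locally a projection $U\times\R^d\to U$, for a fixed $d$.

Let $\Lambda$ be a graded commutative $\R$-algebra. We grade $\Omega(M,\Lambda):=\Lambda\otimes_\R\Omega(M)$ by total degree and use the usual sign rule. Its cohomology $H(M,\Lambda)$ is a subspace of $\bO(M,\Lambda):=\Omega(M,\Lambda)/\im(d)$.

\begin{ddd}\label{ext}
Let $h$ be a multiplicative cohomology theory and $r\colon h\to H(-,\Lambda)$ a multiplicative transformation. A multiplicative smooth extension of $(h,r)$ consists of a contravariant functor $\hat h$ from manifolds to graded commutative rings, natural ring homomorphisms $R\colon\hat h(M)\to\Omega_{d=0}(M,\Lambda)$ and $I\colon\hat h(M)\to h(M)$, and a natural additive map $a\colon\bO^{*-1}(M,\Lambda)\to\hat h^*(M)$, such that
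\begin{enumerate}
\item $R(x)$ represents $r(I(x))$, and $R\circ a=d$,
\item $a(\alpha)\cup x=a(\alpha\wedge R(x))$,
\item the following sequence is exact:
\begin{equation}\label{exact}
h^{n-1}(M)\xrightarrow{r}\bO^{n-1}(M,\Lambda)\xrightarrow{a}\hat h^n(M)\xrightarrow{I}h^n(M)\to0\ .
\end{equation}
\end{enumerate}
\end{ddd}

\subsubsection{}\label{genus}
Fix a power series $\phi=1+\phi_1z+\phi_2z^2+\dots$ with $\phi_i\in\Lambda^{-2i}$. It defines a stable multiplicative characteristic class $\phi(N)$ of complex vector bundles. It also defines a multiplicative transformation $r_\phi\colon MU\to H(-,\Lambda)$, which sends the Thom class of $N$ to $\phi(N)$ times the ordinary Thom class. For $\Lambda=MU\R:=MU^*\otimes_\Z\R$ the canonical transformation $\ch$ is of this form \cite[II.4]{Ad}.

\begin{theorem}\label{main}
For every $\Lambda$ and $\phi$ the pair $(MU,r_\phi)$ has a multiplicative smooth extension $\hMU$, defined on all manifolds.
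\end{theorem}

Smooth $MU$-orientations of proper submersions are defined in Subsection \ref{orsec}. Every complex orientation can be refined to a smooth one. Smooth orientations can be pulled back and composed, and an orientation $o$ of $q\colon V\to M$ determines a closed form $A(o)\in\Omega^0(V,\Lambda)$.

\begin{theorem}\label{push}
A smooth $MU$-orientation $o$ of a proper submersion $q\colon V\to M$ determines a homomorphism $q_!\colon\hMU(V)\to\hMU(M)$ of degree $\dim M-\dim V$ with the following properties.
\begin{enumerate}
\item We have $I\circ q_!=q_!\circ I$ and
\[
R(q_!x)=\int_{V/M}A(o)\wedge R(x)\ ,\qquad q_!a(\alpha)=a\Big(\int_{V/M}A(o)\wedge\alpha\Big)\ .
\]
\item We have $q_!(q^*x\cup y)=x\cup q_!y$.
\item Let $\tilde q\colon M'\times_MV\to M'$ be the base change of $q$ along a smooth map $h\colon M'\to M$, oriented by $h^*o$, and let $\tilde h$ be the projection to $V$. Then $h^*\circ q_!=\tilde q_!\circ\tilde h^*$.
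\item If $q'\colon V'\to V$ is a proper submersion oriented by $o'$, and $qq'$ is oriented by $o\circ o'$, then $(qq')_!=q_!\circ q'_!$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section \ref{sec4}. By \cite{BS}, any two multiplicative smooth extensions of $(MU,\ch)$ defined on all manifolds are isomorphic. So in this case our ring-valued functor agrees with that of \cite{BSSW}. We shall not use this fact.

\subsection{Passing to Landweber exact coefficients}\label{landsec}

Let $E^*$ be a graded commutative $MU^*$-algebra which is Landweber exact. We only use the conclusion of Landweber's theorem \cite{L}: the functor $E(X):=MU(X)\otimes_{MU^*}E^*$ is a cohomology theory on finite complexes, and hence on finite spectra. Put $E\R:=E^*\otimes_\Z\R$ and $\ch_E:=\ch\otimes\id\colon E\to H(-,E\R)$.

Let $\hMU$ be the extension of $(MU,\ch)$. Since $MU^*$ is even, (\ref{exact}) gives $\hMU^{ev}(*)\cong MU^*$. So every $\hMU(M)$ is an $MU^*$-algebra.

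\begin{theorem}\label{land}
On compact manifolds, $\hat E(M):=\hMU(M)\otimes_{MU^*}E^*$ is a multiplicative smooth extension of $(E,\ch_E)$, functorial in $E^*$. It has push-forward maps for smoothly $MU$-oriented proper submersions with all the properties listed in Theorem \ref{push}.
\end{theorem}

\begin{proof}
The maps $R$, $I$, $a$, $h^*$ and $q_!$ are $MU^*$-linear, the last by the projection formula. We tensor them with $E^*$ and use $MU\R\otimes_{MU^*}E^*=E\R$. All identities are preserved, so only (\ref{exact}) has to be checked. Consider the exact sequence
\[
0\to\bO(M,MU\R)/\im(\ch)\to\hMU(M)\to MU(M)\to0\ .
\]
By right exactness, the tensor product of its first term with $E^*$ is $\bO(M,E\R)/\im(\ch_E)$. It therefore suffices to show that $\Tor_1^{MU^*}(MU(M),E^*)=0$.

We recall the standard argument. The $MU^*$-cohomology of a finite complex is finitely generated over $MU^*$ \cite{CoS}. Generators of $MU(M)$ give a stable map $M_+\to Y$, where $Y$ is a finite wedge of shifted finite skeleta of $MU$. These skeleta have only even cells, so $MU(Y)$ is free, and it maps onto $MU(M)$. If $C$ is the cofibre, then $0\to MU(C)\to MU(Y)\to MU(M)\to0$ is exact. The map $E(Y)\to E(M)$ is onto as well, so the long exact sequence of $E$ shows that $E(C)\to E(Y)$ is injective. Its kernel is the Tor group in question.
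\end{proof}

\section{Submersive cycles and complex cobordism}\label{sec3}

\subsection{Forms, cobordism classes and orientations}

\subsubsection{}
Let $p\colon W\to M$ be a submersion whose vertical bundle $T_p:=\ker(dp)$ is oriented. The fibre integral $\int_{W/M}$ is defined on forms whose support is proper over $M$. We put base directions before fibre directions, as in \cite[\S6]{BT}. Then the integral commutes with $d$ and with base change, satisfies Fubini's theorem, and obeys $\int_{W/M}p^*\beta\wedge\omega=\beta\wedge\int_{W/M}\omega$.

Let $i_s\colon M\to\R\times M$ be the inclusion at $s\in\R$. For a form $\omega$ on $\R\times M$ put $\tau(\omega):=\int_0^1i_s^*(\partial_s\lrcorner\,\omega)\,ds$. We have
\[
d\tau+\tau d=i_1^*-i_0^*\ ,\qquad\tau(\omega\wedge\pr^*\beta)=\tau(\omega)\wedge\beta\ ,
\]
and $\tau$ commutes with fibre integration along maps of the form $\id_\R\times p$. Throughout, $\pr$ denotes the evident projection.

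\subsubsection{}\label{quillen}
We use Quillen's description of complex cobordism \cite[\S1]{Q}. A complex orientation of a map $f\colon W\to X$ is a stable complex structure on its virtual normal bundle $N_f=f^*TX-TW$. If $X$ has no boundary, then $MU^n(X)$ is the set of cobordism classes of proper complex oriented maps to $X$ of codimension $n$. Two such maps are cobordant if and only if they are the base changes along $i_0$ and $i_1$ of a proper complex oriented map to $\R\times X$ which is transverse to $i_0$ and $i_1$.

The sum is given by disjoint union, the negative by the opposite orientation, the pull-back by transverse base change, the product by transverse fibre product, and the Gysin map by composition. We normalize signs by $f_!(f^*x\cup y)=x\cup f_!y$. By \ref{genus} we have $r_\phi[f]=f_!\phi(N_f)$.

\subsubsection{}
Let $p\colon W\to M$ be a submersion.

\begin{ddd}
A geometric orientation $\nu$ of $p$ is represented by a Hermitian vector bundle $N\to W$ with a unitary connection and a real isomorphism $\iota\colon T_p\oplus N\to W\times\R^m$. Representatives are identified under isomorphisms of Hermitian bundles with connection, under homotopies of $\iota$, and under the addition of $\C=\R^2$ with its trivial connection.
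\end{ddd}

Thus $\nu$ is a complex orientation of $p$ together with a connection. It orients $T_p$, and Chern--Weil theory gives a closed form $\phi(\nu)\in\Omega^0(W,\Lambda)$ representing $\phi(N)$. Geometric orientations pull back along arbitrary smooth maps to $M$.

Let $\nu'$ be a geometric orientation of $p'\colon W'\to W$. The splitting $T_{pp'}\cong p'^*T_p\oplus T_{p'}$ is unique up to homotopy. Hence $p'^*N\oplus N'$ and $p'^*\iota\oplus\iota'$ define a geometric orientation $\nu\circ\nu'$ of $pp'$. This composition is associative and compatible with pull-back, and $\phi(\nu\circ\nu')=p'^*\phi(\nu)\wedge\phi(\nu')$.

\subsection{Cycles and their characteristic forms}

\subsubsection{}
Fix a compactly supported form $\rho\in\Omega^2(\C)$ with integral $1$, and let $\rho_k:=\rho\times\dots\times\rho\in\Omega^{2k}(\C^k)$.

\begin{ddd}
A cycle over $M$ is a triple $c=(p,g,\nu)$, where $p\colon W\to M$ is a submersion with geometric orientation $\nu$, and $g\colon W\to\C^k$ is a smooth map such that $f_c:=(p,g)\colon W\to M\times\C^k$ is proper. Its degree is $|c|:=2k-\rk T_p$, and its characteristic form is
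\[
T(c):=\int_{W/M}\phi(\nu)\wedge g^*\rho_k\ \in\ \Omega^{|c|}(M,\Lambda)\ .
\]
\end{ddd}

The integrand is closed, has even degree, and has support proper over $M$. So $T(c)$ is a smooth closed form. We identify isomorphic cycles. A geometrically oriented proper submersion is a cycle with $k=0$, which we denote simply by $\nu$. The identity of $M$ gives a cycle $1$.

\subsubsection{}
Since $p$ is a submersion, base change along any smooth map $h\colon M'\to M$ gives a cycle $h^*c$, and $T(h^*c)=h^*T(c)$. If $c'=(p',g',\nu')$ is a cycle over $W$, then
\[
c\circ c':=(pp',\,(g',gp'),\,\nu\circ\nu')
\]
is a cycle over $M$, because $f_{c\circ c'}$ is a composite of two proper maps. Composition is associative and compatible with pull-back, and Fubini's theorem gives
\begin{equation}\label{Tcomp}
T(c\circ c')=\int_{W/M}\phi(\nu)\wedge g^*\rho_k\wedge T(c')\ .
\end{equation}
For two cycles $c$ and $c'=(p',g',\nu')$ over $M$ we define the product $cc':=c'\circ p'^*c$. Its total space is $W\times_MW'$. By the properties of composition the product is natural and associative with unit $1$, and
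\begin{equation}\label{Tprod}
T(cc')=T(c)\wedge T(c')\ ,\qquad c\,(\nu\circ c'')=\nu\circ\big((q^*c)\,c''\big)\ .
\end{equation}
In the second formula $\nu$ orients a proper submersion $q\colon V\to M$, and $c''$ is a cycle over $V$.

\subsubsection{}
Let $e$ be the cycle over a point with $W=\C$, $g=\id$, $N=0$ and $\iota\colon\C=\R^2$. We use the same letter for its pull-backs. We have $T(e)=1$, and $f_{ec}$ is the base change of $f_c$ along the projection $M\times\C\times\C^k\to M\times\C^k$.

Let $Z^n(M)$ be the set of cycles of degree $n$ modulo the stabilization $c\sim ec$. Disjoint union of cycles with the same $k$ makes it a commutative monoid. The maps $T$, $h^*$, $c\mapsto\nu\circ c$ and $c\mapsto cc'$ are additive and compatible with stabilization, so they are defined on $Z(M)$.

\subsubsection{}
The normal bundle of $f_c$ is $\C^k-T_p$, so complex orientations of $f_c$ and of $p$ are the same thing. If $M$ has no boundary, we define
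\[
I(c):=[f_c]\in MU^n(M\times\C^k)\cong MU^n(M)\ .
\]
In general we define $I(c)$ by restriction to the interior $M^\circ$, using that $M^\circ\to M$ is a homotopy equivalence.

\begin{lem}\label{class}
The map $I\colon Z^n(M)\to MU^n(M)$ is additive and natural. It satisfies $I(cc')=I(c)\cup I(c')$ and $I(\nu\circ c)=q_!I(c)$. The form $T(c)$ represents $r_\phi(I(c))$.
\end{lem}

\begin{proof}
First assume that there are no boundaries. The maps $f_{ec}$ and $f_{h^*c}$ are transverse base changes of $f_c$. The map $f_{cc'}$ is the transverse fibre product of the base changes of $f_c$ and $f_{c'}$ to $M\times\C^k\times\C^{k'}$, and $f_{\nu\circ c}=(q\times\id)\circ f_c$. So all assertions but the last follow from \ref{quillen}. For the last we use Gysin maps on classes with support proper over $M$:
\[
r_\phi(I(c))=\pr_!\big(r_\phi[f_c]\cup[\rho_k]\big)=\pr_!\big(f_{c!}\phi(N)\cup[\rho_k]\big)=p_!\big(\phi(N)\cup g^*[\rho_k]\big)=[T(c)]\ .
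\]

If there are boundaries, everything except naturality is checked on the interior. For naturality under $h\colon M'\to M$ we may replace $M'$ by its interior. Choose a homotopy $H\colon\R\times M'\to M$ from $h$ to a map $h'$ with values in $M^\circ$. Restricting $I(H^*c)$ to the two ends gives $I(h^*c)=I(h'^*c)=h'^*I(c)=h^*I(c)$.
\end{proof}

\subsection{Concordance}

\subsubsection{}
We call $b\in Z^n(\R\times M)$ a concordance from $c_0:=i_0^*b$ to $c_1:=i_1^*b$, and we write $\tau(b):=\tau(T(b))$. Then
\begin{equation}\label{stokes}
d\tau(b)=T(c_1)-T(c_0)\ .
\end{equation}
The constant concordance $\pr^*c$ has $\tau=0$. The reflection $s\mapsto1-s$ reverses a concordance and changes the sign of $\tau$.

\begin{lem}\label{glue}
Given concordances $b$ from $c_0$ to $c_1$ and $b'$ from $c_1$ to $c_2$, there is a concordance $b''$ from $c_0$ to $c_2$ with $\tau(b'')=\tau(b)+\tau(b')$.
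\end{lem}

\begin{proof}
Choose a smooth $\lambda\colon\R\to[0,1]$ which is $0$ for $s\le1/8$ and $1$ for $s\ge3/8$. Pull back $b$ along $s\mapsto\lambda(s)$ and $b'$ along $s\mapsto\lambda(s-1/2)$. This does not change $\tau$. After stabilization both cycles are isomorphic to $\pr^*c_1$ over $(3/8,5/8)\times M$. Glue the part $s<5/8$ of the first to the part $s>3/8$ of the second.

On the overlap the bundles $N$ with their connections are stably isomorphic, and the two maps $\iota$ are homotopic. We glue the bundles and run through the homotopy as $s$ crosses the overlap. Properness is local on the target, so the result is a cycle. It has the required ends and the required $\tau$.
\end{proof}

\subsubsection{}
The next lemma turns an arbitrary proper map into a submersive one.

\begin{lem}\label{thick}
Let $X$ be a manifold without boundary, let $f=(p,g)\colon W\to X\times\C^k$ be smooth, and let $S\subseteq X$ be a closed set of regular values of $p$. Then there is a smooth map $F\colon X\times\C^l\to X$, homotopic to the projection and equal to it over $S$, with the following property. The map $F\times\id_{\C^k}$ is transverse to $f$, and the base change $f'\colon W'\to X\times\C^l\times\C^k$ is a submersion over $X$.
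\end{lem}

\begin{proof}
Embed $X$ in some $\C^l$, and let $\pi\colon U\to X$ be the projection of a tubular neighbourhood. Choose a smooth function $\epsilon\ge0$ on $X$ with zero set $S$, so small that $U$ contains the ball of radius $\epsilon(x)$ about each $x$. Put
\[
F(x,t):=\pi\Big(x+\frac{\epsilon(x)\,t}{\sqrt{1+|t|^2}}\Big)\ .
\]
Scaling $t$ gives a homotopy to the projection. For $x\notin S$ the map $F(x,\cdot)$ is a submersion. For $x\in S$ it is constant, and its value $x$ is a regular value of $p$. In both cases
\[
\im(\partial_tF)+\im(dp)=T_{p(w)}X\qquad\text{whenever }F(x,t)=p(w)\ .
\]
This gives transversality, so $W'=\{(x,t,w)\mid F(x,t)=p(w)\}$ is a manifold. It also shows that for every $\dot x\in T_xX$ the equation $\partial_xF(\dot x)+\partial_tF(\dot t)=dp(\dot w)$ has a solution $(\dot t,\dot w)$. Hence $W'\to X$ is a submersion.
\end{proof}

\begin{prop}\label{key}
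The map $I\colon Z^n(M)\to MU^n(M)$ is surjective. We have $I(c_0)=I(c_1)$ if and only if $c_0$ and $c_1$ are concordant.
\end{prop}

\begin{proof}
Concordant cycles have the same class, since $I$ is natural. For the other assertions assume first that $M$ has no boundary.

Represent a given class by a proper complex oriented map $f$ to $M$, and apply Lemma \ref{thick} with $k=0$ and $S=\emptyset$. The base change $f'$ is proper and complex oriented, and $[f']=F^*[f]=\pr^*[f]$. A choice of connection makes it a cycle with the given class.

Now let $I(c_0)=I(c_1)$. After stabilization both cycles have the same $k$. By \ref{quillen} there is a cobordism $f\colon W\to\R\times M\times\C^k$ from $f_{c_0}$ to $f_{c_1}$. The numbers $0$ and $1$ are regular values of $W\to\R$, and their preimages map submersively to $M$. So $S:=\{0,1\}\times M$ consists of regular values of $W\to X:=\R\times M$.

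Lemma \ref{thick} gives a proper complex oriented map $f'$ which is a submersion over $\R\times M$ and restricts to $f_{e^lc_0}$ and $f_{e^lc_1}$. Represent its orientation by $(N,\iota)$. After adding trivial bundles, $(N,\iota)$ restricts at the two ends to the data of $e^lc_0$ and $e^lc_1$, up to isomorphism and homotopy. Extend their metrics and connections from these closed submanifolds by a partition of unity. The result is a concordance from $c_0$ to $c_1$.

If $M$ has boundary, let $h\colon M\to M^\circ$ be a smooth homotopy inverse of the inclusion $j$. Surjectivity follows by applying $h^*$. Pulling back along a homotopy shows that every $c$ is concordant to $h^*j^*c$. So the remaining assertion follows from the one for $M^\circ$ and Lemma \ref{glue}.
\end{proof}

\section{The extension $\hMU$ and its push-forward}\label{sec4}

\subsection{The groups}

\subsubsection{}

\begin{ddd}
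Let $\hMU^n(M)$ be the quotient of $Z^n(M)\times\bO^{n-1}(M,\Lambda)$ by the relation
\[
(c_0,\alpha+\tau(b))\sim(c_1,\alpha)\qquad\text{for every concordance $b$ from $c_0$ to $c_1$.}
\]
\end{ddd}

Constant concordances, reflection and Lemma \ref{glue} show that this is already an equivalence relation. It is compatible with sums and pull-backs. With $[c]:=[c,0]$ and $a(\alpha):=[\emptyset,\alpha]$ we have $[c,\alpha]=[c]+a(\alpha)$, and the relation reads
\begin{equation}\label{rel}
[c_1]=[c_0]+a(\tau(b))\ .
\end{equation}
We define
\[
R[c,\alpha]:=T(c)+d\alpha\ ,\qquad I[c,\alpha]:=I(c)\ .
\]
By (\ref{stokes}) and Lemma \ref{class} these maps are well defined and natural, and they satisfy Definition \ref{ext}(1).

\subsubsection{}

\begin{prop}\label{exprop}
The monoid $\hMU^n(M)$ is a group, and the sequence (\ref{exact}) is exact.
\end{prop}

\begin{proof}
By Proposition \ref{key} the map $I$ is onto, and a cycle with $I(c)=0$ is concordant to $\emptyset$. So (\ref{rel}) gives $I^{-1}(0)=\im(a)$. Since $MU^n(M)$ and $\im(a)$ are groups, so is $\hMU^n(M)$.

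By definition, $\ker(a)$ consists of the forms $\tau(b)$ for concordances $b$ from $\emptyset$ to $\emptyset$. Let $b=(p,g,\nu)$ be such a concordance. Then
\[
W':=p^{-1}((0,1)\times M)=p^{-1}([0,1]\times M)
\]
is open and closed in $W$, and $(\pr\circ p,g)\colon W'\to M\times\C^k$ is proper. Compose $\nu$ with the orientation of $\pr\colon\R\times M\to M$ given by $N=0$ and $\iota=\id_\R$. We obtain a cycle $c$ of degree $n-1$ over $M$, and $T(c)=\pm\tau(b)$ by Fubini's theorem. So $\tau(b)\in\im(r_\phi)$ by Lemma \ref{class}.

For the converse, choose an increasing diffeomorphism $\kappa\colon\R\to(0,1)$. Let $v$ be the cycle of degree $1$ over $\R$ with $W=\C$, $g=\id$, $p(x+iy)=\kappa(x)$ and $N=0$, where $T_p$ is trivialized by $\partial_y$. It is empty over $0$ and $1$, and $\tau(v)=\int_\C\rho=1$. For a cycle $c$ of degree $n-1$ over $M$, the product $(\pr^*v)(\pr^*c)$ is therefore a concordance from $\emptyset$ to $\emptyset$ with $\tau=T(c)$. Since $I$ is onto, $a\circ r_\phi=0$.
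\end{proof}

\subsection{The product}

\subsubsection{}

\begin{lem}\label{comm}
For cycles $c$ and $c'$ over $M$ we have $[cc']=(-1)^{|c||c'|}[c'c]$.
\end{lem}

\begin{proof}
Under the flip $W\times_MW'\cong W'\times_MW$ the two products differ in two ways. The coordinates of $\C^{k+k'}$ are permuted, and $\iota$ is composed with the interchange of $\R^m$ and $\R^{m'}$. The latter has determinant $(-1)^{mm'}=(-1)^{|c||c'|}$. A constant matrix of positive determinant does not change a geometric orientation. So it suffices to prove two claims about an arbitrary cycle $c=(p,g,\nu)$.

\emph{Permuting the coordinates of $\C^k$ does not change $[c]$.} Choose a smooth path $u_s$ in $U(k)$ from the identity to the permutation, and regard it as a map $u\colon\R\times\C^k\to\C^k$. The maps $u_s\circ g$ form a concordance $b$ with
\[
\tau(b)=\int_{W/M}\phi(\nu)\wedge g^*\eta\ ,\qquad\eta:=\tau(u^*\rho_k)\ .
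\]
The form $\eta$ has compact support, and $d\eta=u_1^*\rho_k-\rho_k=0$. Since $H_c^{2k-1}(\C^k)=0$, it has a compactly supported primitive. Hence $\tau(b)$ is exact.

\emph{Composing $\iota$ with a reflection changes the sign of $[c]$.} The new cycle is $\bar1c$, where $\bar1$ is the point with $N=\C$ and with $\iota$ given by complex conjugation. We have $I(1+\bar1)=0$, so Proposition \ref{key} gives a concordance $b$ from $\emptyset$ to $1+\bar1$ over the point. The form $T(b)$ on $\R$ has total degree $0$ and coefficients in the even part of $\Lambda$. So it has no $ds$-component, and $\tau(b)=0$. Then $(\pr^*b)(\pr^*c)$ is a concordance from $\emptyset$ to $c+\bar1c$ with $\tau=0$.
\end{proof}

\subsubsection{}
For $x=[c,\alpha]$ of degree $n$ and $y=[c',\alpha']$ of degree $n'$ we put
\begin{equation}\label{cup}
x\cup y:=[cc']+a\big(\alpha\wedge T(c')+(-1)^nT(c)\wedge\alpha'+\alpha\wedge d\alpha'\big)\ .
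\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Modulo exact forms we have $\alpha\wedge d\alpha'\equiv(-1)^nd\alpha\wedge\alpha'$. Together with Lemma \ref{comm} this shows that interchanging the two representatives multiplies the right-hand side of (\ref{cup}) by $(-1)^{nn'}$. It is therefore enough to check that (\ref{cup}) is well defined in the first variable.

The expression is additive in $(c,\alpha)$ and is unchanged by stabilizing $c$. Let $b$ be a concordance from $c_0$ to $c_1$. Apply (\ref{rel}) to the concordance $b\,(\pr^*c')$, and use (\ref{Tprod}) and (\ref{stokes}). The values of (\ref{cup}) at $(c_1,0)$ and $(c_0,0)$ then differ by
\[
a\big(\tau(b)\wedge T(c')+(-1)^nd\tau(b)\wedge\alpha'\big)=a\big(\tau(b)\wedge R(y)\big)\ ,
\]
which is the value at $(\emptyset,\tau(b))$.

So $\cup$ is well defined, biadditive, natural and graded commutative, with unit $[1]$. Formula (\ref{cup}) contains the rule $a(\alpha)\cup y=a(\alpha\wedge R(y))$. The maps $R$ and $I$ are multiplicative by (\ref{Tprod}) and Lemma \ref{class}.

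Associativity can be checked on generators. For three classes of cycles it holds already for the cycles. If one factor is $a(\alpha)$, then both bracketings equal $a(\alpha\wedge R(y)\wedge R(z))$, where $y$ and $z$ are the other two factors, up to the sign of moving $a(\alpha)$ to the front. Proposition \ref{exprop} supplies the remaining axiom.
\end{proof}

\subsection{Smooth orientations}\label{orsec}

\subsubsection{}
The following notion is that of \cite{BSSW}, with the opposite sign for $\sigma$. Let $q\colon V\to M$ be a proper submersion. A homotopy from $\nu_0$ to $\nu_1$ is a geometric orientation $\tilde\nu$ of $\id_\R\times q$ which restricts to $\nu_0$ and $\nu_1$ at $s=0$ and $s=1$.

\begin{ddd}
A smooth $MU$-orientation $o$ of $q$ is a class of pairs $(\nu,\sigma)$, where $\nu$ is a geometric orientation of $q$ and $\sigma\in\bO^{-1}(V,\Lambda)$. The equivalence relation is generated by $(\nu_0,\sigma_0)\sim(\nu_1,\sigma_1)$ whenever $\sigma_0-\sigma_1=\tau(\phi(\tilde\nu))$ for a homotopy $\tilde\nu$ from $\nu_0$ to $\nu_1$. We put $A(o):=\phi(\nu)+d\sigma$.
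\end{ddd}

The form $A(o)$ is well defined, since $d\tau(\phi(\tilde\nu))=\phi(\nu_1)-\phi(\nu_0)$. A complex orientation is refined by choosing a connection and taking $\sigma=0$. Pulling back $\nu$, $\sigma$ and homotopies defines the functorial pull-back $h^*o$, and $A(h^*o)$ is the pull-back of $A(o)$.

\subsubsection{}
Let $o'=[\nu',\sigma']$ be a smooth orientation of $q'\colon V'\to V$. Omitting pull-backs to $V'$ from the notation, we define $o\circ o':=[\nu\circ\nu',\sigma'']$, where
\begin{equation}\label{orcomp}
\sigma'':=\phi(\nu)\wedge\sigma'+\sigma\wedge A(o')\ \equiv\ A(o)\wedge\sigma'+\sigma\wedge\phi(\nu')\pmod{\im(d)}\ .
\end{equation}

\begin{lem}
This composition is well defined, associative and compatible with pull-back, and $A(o\circ o')=A(o)\wedge A(o')$.
\end{lem}

\begin{proof}
A homotopy $\tilde\nu'$ of $\nu'$ gives the homotopy $\pr^*\nu\circ\tilde\nu'$ of $\nu\circ\nu'$. Its transgression is $\phi(\nu)\wedge\tau(\phi(\tilde\nu'))$, which is the change of the first expression in (\ref{orcomp}). Likewise a homotopy $\tilde\nu$ of $\nu$ gives $\tilde\nu\circ\pr^*\nu'$. Its transgression is $\tau(\phi(\tilde\nu))\wedge\phi(\nu')$, which is the change of the second expression.

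The formula for $A$ follows by applying $d$ to (\ref{orcomp}), and compatibility with pull-back is clear. For three orientations $o_i=[\nu_i,\sigma_i]$, both bracketings have the form component
\[
\phi(\nu_1)\wedge\phi(\nu_2)\wedge\sigma_3+\phi(\nu_1)\wedge\sigma_2\wedge A(o_3)+\sigma_1\wedge A(o_2)\wedge A(o_3)\ .\qedhere
\]
\end{proof}

\subsection{Integration of smooth classes}

\subsubsection{}
For $o=[\nu,\sigma]$ we define the push-forward on generators by
\begin{equation}\label{pf}
q_![c]:=[\nu\circ c]+a\Big(\int_{V/M}\sigma\wedge T(c)\Big)\ ,\qquad q_!a(\alpha):=a\Big(\int_{V/M}A(o)\wedge\alpha\Big)\ .
\end{equation}

\begin{lem}
These formulas define a homomorphism which depends only on $o$.
\end{lem}

\begin{proof}
Let $b$ be a concordance from $c_0$ to $c_1$ over $V$. Then $\pr^*\nu\circ b$ is a concordance from $\nu\circ c_0$ to $\nu\circ c_1$. By (\ref{Tcomp}) and (\ref{stokes}),
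\[
q_![c_1]-q_![c_0]=a\Big(\int_{V/M}\phi(\nu)\wedge\tau(b)+\sigma\wedge d\tau(b)\Big)=q_!a(\tau(b))\ ,
\]
since $\sigma\wedge d\tau(b)\equiv d\sigma\wedge\tau(b)$. So (\ref{rel}) is respected.

Let $\tilde\nu$ be a homotopy relating $(\nu_0,\sigma_0)$ and $(\nu_1,\sigma_1)$. Applying (\ref{rel}) to the concordance $\tilde\nu\circ\pr^*c$ gives
\[
[\nu_1\circ c]-[\nu_0\circ c]=a\Big(\int_{V/M}(\sigma_0-\sigma_1)\wedge T(c)\Big)\ .
\]
So the first formula in (\ref{pf}) depends only on $o$. The second does so because $A(o)$ does.
\end{proof}

\subsubsection{}

\begin{proof}[Proof of Theorem \ref{push}]
Each assertion can be checked on generators.

(1) The formula for $a$ is part of the definition, and the formula for $I$ is in Lemma \ref{class}. By (\ref{Tcomp}) we have $R(q_![c])=\int_{V/M}(\phi(\nu)+d\sigma)\wedge T(c)$. On $a(\alpha)$ the formula for $R$ holds because $A(o)$ is closed.

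(2) If $x$ or $y$ lies in $\im(a)$, use (1), Definition \ref{ext}(2), graded commutativity and the projection formula for forms. For $x=[c]$ and $y=[c']$, equations (\ref{Tprod}) and (\ref{cup}) give
\[
q_!(q^*x\cup y)=[c\,(\nu\circ c')]+(-1)^{|c|}a\Big(T(c)\wedge\int_{V/M}\sigma\wedge T(c')\Big)=x\cup q_!y\ .
\]

(3) Composition of cycles and fibre integration both commute with base change.

(4) On $a(\alpha)$ this follows from $A(o\circ o')=A(o)\wedge A(o')$ and Fubini's theorem. For a cycle $c$ over $V'$, equations (\ref{pf}) and (\ref{Tcomp}) give
\[
q_!q'_![c]=[\nu\circ\nu'\circ c]+a\Big(\int_{V'/M}\big(\sigma\wedge\phi(\nu')+A(o)\wedge\sigma'\big)\wedge T(c)\Big)\ .
\]
By (\ref{orcomp}) this equals $(qq')_![c]$.
\end{proof}

\end{document}
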